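\documentclass[9pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\hol}{\mathrm{hol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gu}{\mathsf{u}}
\newcommand{\gv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
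\renewcommand{\ge}{\geqslant}

\title[Lifted Hölder exponent spectra]{Lifted Hölder exponent spectra of Riemann's function and of fractional integrals of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E_\alpha$ be the set of points at which Riemann's function
\[
R(x)=\sum_{n=1}^\infty\frac{\sin(\pi n^2x)}{n^2}
\]
has local Hölder exponent $\alpha$. For every $\alpha$, we determine the Hausdorff dimension of the graph of $R$ over $E_\alpha$, and that of the image of $E_\alpha$ under the complex version of $R$. The second result answers a question of Eceizabarrena. Both spectra have a phase transition at $\alpha=2/3$. Below it they obey the formula known from random functions. On $(2/3,3/4)$ they are strictly smaller, and strictly convex. We obtain these results from a corrected formula, involving a second exponent, for fractional integrals of non-cuspidal modular forms.
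\end{abstract}
\maketitle

\section{Introduction}

Let
\[
\Phi(x):=\sum_{n=1}^\infty\frac{e^{i\pi n^2x}}{n^2}\quad\mbox{and}\quad R:=\Im\Phi .
\]
The regularity of these functions changes from point to point. For a continuous function $\phi$ on $\R$, it is measured by the local Hölder exponent and its level sets,
\[
\hol_\phi(x):=\min\left\{1,\ \liminf_{u\to x}\frac{\log|\phi(u)-\phi(x)|}{\log|u-x|}\right\},\qquad E_\alpha:=\{x\in\R:\hol_\phi(x)=\alpha\}.
\]
The usual spectrum $\D(\alpha):=\dim_HE_\alpha$ tells how much of the domain has exponent $\alpha$. We are interested in the \emph{lifted spectra}, which tell how much of the fractal drawn by $\phi$ has exponent $\alpha$. These are the Hausdorff dimensions of $\graph\phi_{|E_\alpha}:=\{(x,\phi(x)):x\in E_\alpha\}$ for real $\phi$, and of $\phi(E_\alpha)$ for complex $\phi$. They satisfy the general bounds
\begin{equation}\label{eq:Jin}
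\dim_H\graph\phi_{|E_\alpha}\le\min\left\{\frac{\D(\alpha)}{\alpha},\ \D(\alpha)+1-\alpha\right\}\quad\mbox{and}\quad\dim_H\phi(E_\alpha)\le\frac{\D(\alpha)}{\alpha},
\end{equation}
cf.\ \cite[Theorem 1]{Jin11}. The bound for the graph is attained by the random cascade functions of Jin \cite{Jin11}. Otani \cite{Ota16} showed that it is also attained by Weierstrass-type functions with random phases, and suggested it as the canonical form of the lifted spectrum. Much has since been proved about deterministic Weierstrass-type graphs \cite{She18,RS21,LPTX26,Liu26}. In particular, Li, Pan, Tong and Xu \cite[Theorem C]{LPTX26} proved that Bernoulli measures on dominated, non-integrable horseshoe repellers have Lyapunov dimension, which is the analogue of this bound for measures. All these deterministic results rely on uniform expansion.

Riemann's function is the classical multifractal outside this setting. Jaffard \cite{Jaf96} proved that $\D(\alpha)=4\alpha-2$ on $[1/2,3/4]$, and Chamizo and Córdoba \cite{CC99} computed the box dimension of its graph. Up to a linear term, $\Phi$ also models the trajectory of a corner of a polygonal vortex filament \cite{dlHV14}. This led Eceizabarrena to ask whether the multifractality passes from the domain to the curve, and he proved $\dim_H\Phi(E_\alpha)\le(4\alpha-2)/\alpha$ for that version of $\Phi$, see \cite[Theorem 1.2]{Ece21}.

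Theorem \ref{thm:Riemann} gives both lifted spectra of Riemann's function, and shows that neither bound in \eqref{eq:Jin} is attained for $2/3<\alpha<3/4$. Theorem \ref{thm:main} gives the formula which replaces \eqref{eq:Jin} for fractional integrals of modular forms. The reason for the drop is geometric. The bounds \eqref{eq:Jin} treat a piece of the graph as if it filled its bounding box. Near a rational number, however, the graph stays in a thin tube around a smooth arc, and the thickness of this tube enters the dimension.

The hard part is the lower bound, for which we have to know that the tubes hardly overlap and that each of them is filled. Both facts come from a uniform occupation estimate, Lemma \ref{lem:uniform}. Its proof views the blow-ups of the function as a random process on a homogeneous space, as Cellarosi and Marklof \cite{CM16} do for theta sums. The alternative between trivial and non-trivial fibres goes back to Ledrappier and Young \cite{LY85}. The idea of comparing two nearby projections is due to Wu \cite{Wu25} and is also used in \cite{LPTX26}; we replace their additive combinatorics by a coupling argument. The passage from blow-ups to the function is a counting form of local entropy averages \cite{HS12}, close to \cite[Theorem 3.1]{Liu26}. The final Cantor construction is in the spirit of the mass transference principle \cite{BV06}.

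\section{Main results}

The functions $R$ and $\Phi$ have the same exponent at every irrational point, so we need not distinguish their level sets.

\begin{theorem}\label{thm:Riemann}
For $1/2\le\alpha\le2/3$, we have
\[
\dim_H\graph R_{|E_\alpha}=\dim_H\Phi(E_\alpha)=4-\frac2\alpha .
\]
For $2/3\le\alpha\le3/4$, we have
\[
\dim_H\graph R_{|E_\alpha}=\frac{2-\alpha}{4(1-\alpha)}\quad\mbox{and}\quad\dim_H\Phi(E_\alpha)=\frac1{3(1-\alpha)}.
\]
The same holds after adding a linear function to $\Phi$, and hence for the curve studied in \cite{dlHV14,Ece21}.
\end{theorem}

To state the general result, let $\Gamma\subseteq\PSL(\Z)$ be a subgroup of finite index, and let $f$ be a modular form for $\Gamma$ of real weight $k>0$ with any unitary multiplier system. That is, $f$ is holomorphic on the upper half-plane $\HH$, the function $(\Im z)^{k/2}|f(z)|$ is $\Gamma$-invariant, and $f|\gamma:=(f\circ\gamma)(\gamma')^{k/2}$ is bounded on $\{\Im z\ge1\}$ for each $\gamma\in\PSL(\Z)$. Then $f|\gamma$ tends to a limit exponentially fast as $\Im z\to\infty$. We call the point $\gamma(\infty)\in\mathbb Q\cup\{\infty\}$ \emph{singular} if this limit is not zero. We assume that singular points exist, i.e.\ that $f$ is not a cusp form.

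Fix $c_1\in\C$ and a number $a$ with
\begin{equation}\label{eq:range}
k<a<1+k/2,
\end{equation}
and put
\[
F(x):=c_1x+\int_0^\infty\big(f(x+iu)-f(i\infty)\big)u^{a-1}\,du\quad\mbox{and}\quad H:=a-\frac k2 .
\]
If $f(z)=\sum_{\nu\ge0}c(\nu)e^{2\pi i\nu z}$, the integral is a constant multiple of the series $\sum_{\nu>0}c(\nu)\nu^{-a}e^{2\pi i\nu x}$ of \cite{Cha04,Pas19}. The first inequality in \eqref{eq:range} makes $F$ continuous, and the second one says $H<1$. For example, the theta function $\sum_{n\in\Z}e^{i\pi n^2z}$ has weight $1/2$ and gives the series $\sum_{n\ge1}n^{-2a}e^{i\pi n^2x}$ for $1<2a<5/2$. Its square and cube give series whose coefficients count representations by two and three squares.

The exponents of $F$ are known from the work of Jaffard \cite{Jaf96} for the theta function and of Pastor \cite{Pas19} in general. For irrational $x$, let $\tau(x)$ be the supremum of those $\tau$ for which $|x-p/q|<q^{-\tau}$ holds for infinitely many singular $p/q$. Then $\tau(x)\in[2,\infty]$,
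\begin{equation}\label{eq:Pastor}
\hol_F(x)=\hol_{\Re F}(x)=a-k+\frac k{\tau(x)},\quad\mbox{and}\quad\D(\alpha)=\frac2k(\alpha-a+k)\quad\mbox{for }\alpha\in[a-k,H].
\end{equation}
We define the \emph{thickness exponent} by
\[
\omega(\alpha):=H\max\left\{2-\D(\alpha),\ \frac{1-\alpha}{1-H}\right\}.
\]
The maximum is attained by the first term if $a\le1$ and by the second if $a\ge1$.

\begin{theorem}\label{thm:main}
For all $\alpha\in[a-k,H]$, we have
\begin{equation}\label{eq:graph}
\dim_H\graph(\Re F)_{|E_\alpha}=\min\left\{\frac{\D(\alpha)}\alpha,\ 1+\frac{\D(\alpha)-\alpha}{1+\omega(\alpha)-\alpha}\right\}.
\end{equation}
If $H\ge1/2$, then also
\begin{equation}\label{eq:image}
\dim_HF(E_\alpha)=\min\left\{\frac{\D(\alpha)}\alpha,\ 1+\frac{\D(\alpha)-\alpha}{\omega(\alpha)}\right\}.
\end{equation}
For $a-k<\alpha<H$, these sets have positive Hausdorff measure in their dimension.
\end{theorem}

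Theorem \ref{thm:Riemann} is the case where $f$ is a multiple of the theta function and $a=1$, so that $H=3/4$ and $\omega(\alpha)=3(1-\alpha)$. Replacing $\omega(\alpha)$ by $\alpha$ in Theorem \ref{thm:main} would give back the bounds \eqref{eq:Jin}. Since in fact $\omega(\alpha)\ge H$, we obtain the following.

\begin{corollary}
Let $\alpha_*:=2(a-k)/(2-k)\in(a-k,H)$ be the solution of $\D(\alpha)=\alpha$. The spectra \eqref{eq:graph} and \eqref{eq:image} agree with the bounds \eqref{eq:Jin} if and only if $\alpha\le\alpha_*$ or $\alpha=H$. They are strictly concave on $[a-k,\alpha_*]$ and strictly convex on $[\alpha_*,H]$.
\end{corollary}

\begin{remark}
For $H<1/2$ we prove only the upper bound in \eqref{eq:image}. A sharp lower bound by our method would need the distribution of the values $F(p/q)$ below the scale $q^{-2H}$.
\end{remark}

\section{Preliminaries}

We use the following conventions.
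\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Balls $B(z,r)$ are closed and fractions are reduced.
\item In the \emph{graph case}, let $\Pi:=\Re$, $d:=1$, $\phi:=\Re F$, $\Psi(x):=(x,\phi(x))$ and $\varrho(\alpha):=1+\omega(\alpha)-\alpha$.
\item In the \emph{image case}, let $\Pi$ be the identity of $\C=\R^2$, $d:=2$, $\phi:=\Psi:=F$ and $\varrho(\alpha):=\omega(\alpha)$.
\item In both cases, let $\kappa:=\min\{d,1/H\}$ and $s(\alpha):=\min\{\D(\alpha)/\alpha,\ 1+(\D(\alpha)-\alpha)/\varrho(\alpha)\}$.
\item For a function $\psi$ on $\R$, let $\psi_{x,h}(t):=h^{-H}(\psi(x+ht)-\psi(x))$.
\end{itemize}
Thus we have to show $\dim_H\Psi(E_\alpha)=s(\alpha)$. By \eqref{eq:range} we have $k<a<2$, $a-k<1$ and $k/2<H<1$. The function $\varrho$ is decreasing with $\varrho(\alpha)\ge\alpha$, while $\D(\alpha)/\alpha$ and $\D(\alpha)-\alpha$ are strictly increasing. So $s(\alpha)$ is given by its first term for $\alpha\le\alpha_*$ and by its second term for $\alpha\ge\alpha_*$, and $s$ is continuous and strictly increasing. The value $s(H)$ is $2-H$ in the graph case and $1/H$ in the image case.

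\subsection*{The space of blow-ups}
Let $G$ be the group of pairs $(g,j)$, where $g\in\PSL(\R)$ and $j$ is holomorphic on $\HH$ with $|j|=|g'|^{k/2}$. The product is $(g,j)(g_1,j_1):=(gg_1,(j\circ g_1)j_1)$, so that $f|(g,j):=(f\circ g)j$ is a right action. This Lie group is a central extension of $\PSL(\R)$ by the unimodular constants $\zeta$. It has the one-parameter subgroups
\[
\gu_x:=(z+x,1),\qquad\ga_h:=(hz,h^{k/2}),\qquad\gv_\eta:=\Big(\frac z{1+\eta z},(1+\eta z)^{-k}\Big),
\]
which satisfy $\ga_h\gu_x=\gu_{hx}\ga_h$ and $\gv_\eta\ga_h=\ga_h\gv_{h\eta}$. Every $\gamma\in\Gamma$ has exactly one lift to $G$ that fixes $f$, and these lifts form a lattice $\Gamma_f$. Let $\Y:=\Gamma_f\backslash G$. We denote an element of $G$ and its coset by the same symbol. For $y=(g,j)\in\Y$, let
\[
f_y:=f|(g,j)\quad\mbox{and}\quad N(y):=\hgt(g(i))^{k/2},\quad\mbox{where}\quad\hgt(z):=\max_{\gamma\in\PSL(\Z)}\Im\gamma z .
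\]
Recall that $\hgt(z)\le\max\{\Im z,1/\Im z\}$ and that $\log\hgt$ is $1$-Lipschitz in the hyperbolic metric. The function $N$ is proper, and $N(y\gb)\asymp N(y)$ for $\gb$ in a compact subset of $G$. The definition of a modular form gives $(\Im z)^{k/2}|f(z)|\lesssim\hgt(z)^{k/2}$. Together with Cauchy's estimates, this yields
\begin{equation}\label{eq:height}
|f_y^{(n)}(x+iu)|\lesssim u^{-k/2-n}N(y\gu_x\ga_u)\le u^{-k-n}(1+x^2+u^2)^{k/2}N(y)\qquad(0\le n\le3).
\end{equation}
As $k<a<2$, it follows that for $1\le T<\infty$ the function
\[
X^T_y(t):=\int_0^\infty\big(f_y(t+iu)-f_y(iu)-\mathbf 1_{\{u>T\}}\,t\,f_y'(iu)\big)u^{a-1}\,du
\]
is jointly continuous in $(y,t)\in\Y\times\R$. A change of variables shows that $(X^1_y)_{0,h}=X^{1/h}_{y\ga_h}$ for $h\le1$, and that
\begin{equation}\label{eq:cov}
(X^1_y)_{x,1}-X^1_{y\gu_x}\quad\mbox{and}\quad F_{x,h}-X^1_{\gu_x\ga_h}\quad\mbox{are linear functions of }t.
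\end{equation}

The next two lemmas describe $X^1_y$ uniformly on compact sets. The first is used for the upper bounds and the second for the lower bounds.

\begin{lemma}\label{lem:variation}
Let $\K\subseteq\Y$ be compact. For $y\in\K$ and $0<\rho\le1$, there is a function $\psi$ on $[0,1]$ with $|X^1_y-\psi|\lesssim\rho^H$ and total variation $\lesssim\rho^{H-1}$. The constants do not depend on $y$ and $\rho$.
\end{lemma}

\begin{proof}
Represent $y$ by a matrix $g$ in a compact set, and let $t\in[0,1]$ and $u\le1$. If $\hgt(g(t+iu))>T$, then the lattice $\Z^2g$ contains a vector $v=(v_1,v_2)\ne0$ with $|v_1|<(uT)^{-1/2}$ and $|v_1t+v_2|<(u/T)^{1/2}$. For large $T$ this forces $|v_1|\asymp|v|$. So the set of such $t$ has measure $\lesssim\sum_{|v|\lesssim(uT)^{-1/2}}(u/T)^{1/2}|v|^{-1}\lesssim1/T$. Fixing $\beta\in(1/H,2/k)$, we get $\int_0^1N(y\gu_t\ga_u)^\beta\,dt\lesssim1$.

Choose $\theta\in(0,H)$ with $\theta(\beta-1)>1-H$. Let $P_u$ be the nearest point projection of $\C$ onto $B(0,u^{-k/2}(\rho/u)^\theta)$, and put
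\[
\psi(t):=X^1_y(t)-\int_0^\rho P_u(f_y(t+iu))\,u^{a-1}\,du .
\]
The integral is $O(\rho^H)$. By \eqref{eq:height}, the variation of $t\mapsto f_y(t+iu)$ is $\lesssim u^{-1-k/2}$. The function $t\mapsto(\mathrm{id}-P_u)(f_y(t+iu))$ vanishes unless $N(y\gu_t\ga_u)\gtrsim(\rho/u)^\theta$, so its variation is $\lesssim u^{-1-k/2}(u/\rho)^{\theta(\beta-1)}$. The range $u>1$ contributes a uniformly Lipschitz function to $X_y^1$. Hence the variation of $\psi$ is at most a constant times
\[
1+\int_\rho^1u^{H-2}\,du+\int_0^\rho u^{H-2}(u/\rho)^{\theta(\beta-1)}\,du\lesssim\rho^{H-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $\K\subseteq\Y$ be compact and $\eps>0$. There is a constant $C$ such that each $y\in\K$ has a Borel set $E\subseteq[0,1]$ with $\Leb(E)\ge1-\eps$ on which $Y:=\Pi X^1_y$ has the following properties.
\begin{itemize}
\item[(i)] $|Y(x)-Y(x')|\le C|x-x'|^{H-\eps}$ for all $x\in E$ and $x'\in[0,1]$.
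\item[(ii)] Let $0<\delta\le\rho\le1$, let $I$ be an interval of length $\rho$, and let $c,z\in\R^d$ with $|c|\le\rho^{H-1}$. Then
\[
\{x\in E\cap I:|Y(x)+cx-z|\le\delta^H\}
\]
can be covered by $C\delta^{-\eps}(\rho/\delta)^{1-H\kappa}$ intervals of length $\delta$.
\end{itemize}
\end{lemma}

This lemma is proved in Sections \ref{sec:random} and \ref{sec:uniform}. By subdividing $I$, we may apply (ii) whenever $|c|\lesssim\rho^{H-1}$, at the cost of a constant. In particular, by \eqref{eq:cov}, the lemma applies to $\phi$ in place of $Y$.

\section{The graph near a singular point}

The following expansion is due to Duistermaat \cite{Dui91} for $\Phi$; see \cite{Pas19} for modular forms. We include a proof because we need constants that do not depend on $p/q$.

\begin{lemma}\label{lem:expansion}
For each singular $p/q$ there are $b,c\in\C$ with $|c|\asymp1$ such that the function
\[
A(p/q+t):=F(p/q)+bt+c\,q^{-k}(-it)^{a-k}
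\]
satisfies $|F(p/q+t)-A(p/q+t)|\lesssim|qt|^{2H}$ for $|t|\le q^{-2}$.
\end{lemma}

\begin{proof}
Let $y:=\gu_{p/q}\ga_{q^{-2}}$. By \eqref{eq:cov}, it suffices to show that $X_y^1(t)$ is the sum of $c(-it)^{a-k}$, a linear function and $O(|t|^{2H})$ for $|t|\le1$. Take $\gamma\in\PSL(\Z)$ with $\gamma(\infty)=p/q$. Then $p/q+z/q^2=\gamma(x_0-1/z)$ for a real $x_0$, so $f_y(z)=\zeta z^{-k}(f|\gamma)(x_0-1/z)$ with $|\zeta|=1$. Up to unimodular factors there are finitely many functions $f|\gamma$. Therefore
\[
f_y(z)=c_2z^{-k}+g(z),\quad\mbox{where}\quad|c_2|\asymp1\quad\mbox{and}\quad|g(z)|\lesssim\Big(\frac{|z|}{\Im z}\Big)^k\exp\Big(-c_3\frac{\Im z}{|z|^2}\Big)
\]
with a constant $c_3>0$. By homogeneity and analytic continuation,
\[
\int_0^\infty\big((t+iu)^{-k}-(iu)^{-k}\big)u^{a-1}\,du=i^{-k}(-it)^{a-k}\int_0^\infty\big((u+1)^{-k}-u^{-k}\big)u^{a-1}\,du,
\]
and the last integral is finite and negative. This gives the main term. Up to a linear function, $g$ contributes
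\[
\int_0^\infty\big(g(t+iu)-g(iu)-tg'(iu)\big)u^{a-1}\,du .
\]
In the sector $|\Re z|\le\Im z$, the functions $g,g',g''$ vanish to infinite order at $0$, and $|g''(z)|\lesssim\min\{1,|z|^{-2}\}$. So the range $u\ge|t|$ contributes $O(t^2)$, and so do the terms $g(iu)$ and $tg'(iu)$ for $u\le|t|$. What remains is at most a constant times
\[
\int_0^{|t|}(|t|/u)^ke^{-c_3u/(2t^2)}u^{a-1}\,du\lesssim|t|^{2a-k}=|t|^{2H}.\qedhere
\]
\end{proof}

Note that no bound on $b$ is claimed. Now let $\tau>2$ satisfy $3q^{-\tau}\le q^{-2}$, and let $\alpha:=a-k+k/\tau$. We attach to $q$ and $\tau$ the scales
\begin{equation}\label{eq:scales}
h:=q^{-\tau},\quad\lambda:=h^\alpha,\quad\sigma:=\frac\lambda h,\quad\ell:=q^2h^2,\quad\ell_0:=\min\{\ell,\sigma^{-1/(1-H)}\},\quad w:=\ell_0^H,\quad r_1:=h^{\varrho(\alpha)}.
\end{equation}
At distance $h$ from $p/q$, the singular term of $A$ has size $\asymp\lambda$ and slope $\asymp\sigma$. The length $\ell$ is the scale at which the blow-ups return to a compact set, and $w$ will be the thickness of the tube. We have $q^{-2}=h^{\D(\alpha)}$ and $w=h^{\omega(\alpha)}$. Thus $r_1=w/\sigma$ in the graph case and $r_1=w$ in the image case. Since $\sigma\ell^{1-H}=(q^2h)^{1-a}$, we have $\ell_0=\ell$ if $a\le1$, and $\ell_0=w/\sigma$ if $a\ge1$. Moreover,
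\begin{equation}\label{eq:order}
r_1\le w\le\ell^H\le\lambda\le q^{-2H}\quad\mbox{and}\quad\ell_0\le w/\sigma\le h .
\end{equation}

We call $p/q\pm[h,2h]$ the two \emph{sides} of $p/q$. A \emph{cell} is an interval $[x,x+\ell]\subseteq p/q\pm[h,3h]$. Each side is covered by $\asymp h/\ell$ non-overlapping cells. For a cell and for $\gamma$ as above, $\Im\gamma^{-1}(x+i\ell)=\ell\,|q(x+i\ell)-p|^{-2}\asymp1$. Hence $y:=\gu_x\ga_\ell$ lies in a fixed compact set $\K_0\subseteq\Y$. By \eqref{eq:cov}, evaluated at $t=1$, and Lemma \ref{lem:expansion},
\begin{equation}\label{eq:cell}
\phi_{x,\ell}(t)=\Pi X^1_y(t)+c_xt,\quad\mbox{where}\quad c_x=\ell^{-H}\,\Pi\big(A(x+\ell)-A(x)\big)+O(1).
\end{equation}

\section{Lifted spectra}

We now prove Theorem \ref{thm:main}. The upper bound is Lemma \ref{lem:upper}. For the lower bound, Lemma \ref{lem:tube} puts a measure on one tube, and Lemma \ref{lem:step} moves a given measure onto many tubes.

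\begin{lemma}\label{lem:upper}
For $\alpha_0\in[a-k,H]$, we have $\dim_H\Psi(\{x:\hol_\phi(x)\le\alpha_0\})\le s(\alpha_0)$.
\end{lemma}

\begin{proof}
We may restrict to irrational $x$ in a unit interval. We use a simple covering fact. Suppose that, on an interval of length $h$, the function $\phi$ is within $O(w)$ of a function of variation $O(V)$, where $V\ge\max\{w,h\}$. Then its image is covered by $O(V/w)$ balls of radius $w$. If $\phi$ is real and $wh/V\le r\le h$, then summing over columns of width $r$ shows that its graph is covered by $O(V/r)$ squares of side $r$. Together with Lemma \ref{lem:variation} and \eqref{eq:cov}, this settles the case $\alpha_0=H$.

Let $\alpha_0<H$, $s'>s(\alpha_0)$, and let $\eps>0$ be small. Consider the sides $J$ of singular points $p/q$ for which $h$ is a power of $2$, with $\tau$, $\alpha$ and the scales \eqref{eq:scales} determined by $q$ and $h$. Call $J$ \emph{relevant} if $\alpha\le\alpha_0+\eps$ and $|\Pi b|\le h^{-\eps}\sigma$. Suppose $\hol_\phi(x)\le\alpha_0$. By \eqref{eq:Pastor}, $x$ lies in a sequence of sides with $q\to\infty$ and $\alpha\to\hol_\phi(x)$. Along this sequence, eventually $|\phi(x)-\phi(p/q)|\le h^{-\eps/2}\lambda$, so these sides are eventually relevant by Lemma \ref{lem:expansion}.

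On a relevant side, $\phi$ is within $O(w)$ of a function of variation $O(h^{-\eps}\lambda)$. For $a\le1$ we can take $\Pi A$. For $a>1$ we apply Lemma \ref{lem:variation} with $\rho=\ell_0/\ell$ on each cell. By \eqref{eq:cell}, one cell contributes a variation $\lesssim\ell\,(\ell_0^{H-1}+h^{-\eps}\sigma)\lesssim h^{-\eps}\sigma\ell$, and the jump between two cells is $\lesssim w\le\sigma\ell$. Summing over the cells proves the claim.

Consequently, $\Psi(J)$ has diameter $\lesssim h^{-\eps}\lambda$, and it can also be covered by $O(h^{-\eps}\lambda/r_1)$ balls of radius $r_1$. By the definition of $s$, either $\lambda^{s(\alpha)}=q^{-2}$ or $\lambda r_1^{s(\alpha)-1}=q^{-2}$. As $r_1\le\lambda\le h^{a-k}$, the $s'$-dimensional Hausdorff content of $\Psi(J)$ is at most a constant times
\[
q^{-2}\,h^{(a-k)(s'-s(\alpha_0+\eps))-(1+s')\eps}.
\]
For small $\eps$ the exponent of $h$ is positive. There are $O(q)$ numerators for each $q$, and $h\le q^{-2}$ runs over powers of $2$, so the contents are summable. Each point under consideration lies in infinitely many relevant sides. Hence the set in the lemma has $s'$-dimensional Hausdorff measure zero.
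\end{proof}

For the rest of this section, assume $H\ge1/2$ in the image case. Then $\kappa=1/H=s(H)$ in that case, while $\kappa=1$ in the graph case. Given $\tau>2$ and a small $\eps>0$, we write $A\lessapprox B$ for $A\le Cr^{-C_0\eps}B$. Here $r\le1$ is the radius under consideration, $C_0$ depends only on $a,k,\tau$, and $C$ does not depend on the balls and fractions involved.

\begin{lemma}\label{lem:tube}
Fix $\tau>2$ and a small $\eps>0$. Let $p/q$ be singular, with $q$ large and $|\Pi b|\le q^{-\eps}\sigma$. Then there is an absolutely continuous probability measure $\nu_{p/q}$ on $[p/q-3h,p/q+3h]$ such that
\[
\nu_{p/q}(\Psi^{-1}B(z,r))\lessapprox\min\{1,r/\lambda\}\,\min\{1,r/r_1\}^{s(H)-1}
\]
for all $z\in\R^2$ and $r\le1$.
\end{lemma}

\begin{proof}
The values of $(-it)^{a-k}$ for $t>0$ and $t<0$ lie on two rays enclosing the angle $\pi(a-k)\in(0,\pi)$. So we can choose a sign such that
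\begin{equation}\label{eq:steep}
|\Pi A(x)-\Pi A(x')|\asymp\sigma|x-x'|\quad\mbox{on }p/q\pm[h,3h].
\end{equation}
Cover the corresponding side by non-overlapping cells. In each cell take the rescaled copy of the set $E$ which Lemma \ref{lem:uniform} provides for $\K_0$. Let $E'$ be their union, so $\Leb(E')\asymp h$, and let $\nu_{p/q}$ be the normalised Lebesgue measure on $E'$. We may assume $r\le\lambda$. Let $S\subseteq E'$ be the set of points which $\phi$ maps into a given ball of radius $r$.

First, \eqref{eq:cell} and \eqref{eq:steep} give $|c_x|\lesssim\max\{1,\sigma\ell^{1-H}\}=(\ell_0/\ell)^{H-1}$. Hence Lemma \ref{lem:uniform}(ii) yields
\begin{equation}\label{eq:filled}
\Leb(S\cap I)\lessapprox\rho\,(r/\rho^H)^\kappa\quad\mbox{for all intervals $I$ of length }\rho\le\ell_0 ,
\end{equation}
the case $r>\rho^H$ being trivial.

Secondly, we claim that $S$ lies in $O(1)$ intervals of length $\lessapprox\max\{r,w\}/\sigma$. By Lemma \ref{lem:expansion} and \eqref{eq:steep}, its diameter is $\lesssim\max\{r,\ell^H\}/\sigma$. This proves the claim unless $a>1$ and $r<\ell^H$. In that case $\sigma\ell^{1-H}$ is large, so $S$ meets $O(1)$ cells and $|c_x|\asymp\sigma\ell^{1-H}$. If two points of $S$ in one cell have distance $t\ge\ell_0$, then Lemma \ref{lem:uniform}(i) gives $\sigma t\lesssim r+\ell_0^{-\eps}t^H$. Thus $t\lessapprox\max\{r/\sigma,\ell_0\}$, and the claim follows from $\ell_0=w/\sigma$.

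For $w\le r\le\lambda$, the claim gives $\nu_{p/q}(S)\lessapprox r/\lambda$. For $r\le w$, we cut the intervals of the claim into pieces of length $\ell_0$, and \eqref{eq:filled} gives $\nu_{p/q}(S)\lessapprox(w/\lambda)(r/w)^\kappa$. This proves the lemma except in the graph case with $r\le r_1$. There only an interval of length $2r$ matters. We cut it into pieces of length $\rho:=\ell_0r/r_1\le\min\{r,\ell_0\}$, and \eqref{eq:filled} gives the bound $r^2/(h\rho^H)=(r/\lambda)(r/r_1)^{1-H}$.
\end{proof}

Now fix $\alpha_0=a-k+k/\tau_0$ with $2<\tau_0<\infty$, and let $s_0:=s(\alpha_0)$. For a measure $\nu$ on $[0,1]$, put
\[
[\nu]:=\sup_{z\in\R^2,\,r>0}r^{-s_0}\,\nu(\Psi^{-1}B(z,r)).
\]

\begin{lemma}\label{lem:step}
Let $U\subseteq(0,1)$ be open, and let $\nu$ be an absolutely continuous probability measure on $U$ with $[\nu]<M$. Let $\tau'<\tau_0$ and $Q_0\in\N$. Then there are an open set $U'$ with $\overline{U'}\subseteq U$ and an absolutely continuous probability measure $\nu'$ on $U'$ with $[\nu']<M$, such that each point of $U'$ is within $q^{-\tau'}$ of a singular $p/q$ with $q>Q_0$.
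\end{lemma}

\begin{proof}
Fix $\tau\in(\max\{2,\tau'\},\tau_0)$ and let $\alpha:=a-k+k/\tau$, so $s(\alpha)>s_0$. Let $\eps$ be small, and let $E$ be the set of Lemma \ref{lem:uniform} for $\phi$ on $[0,1]$. Since the inequality $[\nu]<M$ is strict, we may discard a small amount of mass and normalise at the end. So we may assume that $\nu$ has a bounded density and is carried by a compact set $E_1\subseteq E\cap U$.

Let $Q$ be large, and cut $[0,1]$ at the Farey fractions of order $Q$. The intervals with an endpoint of denominator less than $\eta Q$ have total length $O(\eta)$. We fix a small $\eta$ and discard them. The other intervals have length $\asymp Q^{-2}$, and each is of the form $\gamma([0,\infty])$ with $\gamma\in\PSL(\Z)$. The singular points are dense and $\Gamma$-invariant, and $\Gamma$ has finite index. So there is a finite set of positive rationals of which every $\gamma$ maps at least one to a singular point. Hence every remaining interval contains a singular $p/q$ with $q\asymp Q$. We choose one in each interval that meets $E_1$.

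For such a fraction, Lemma \ref{lem:uniform}(i) and Lemma \ref{lem:expansion} with $t=q^{-2}$ give $|\Pi b|\lesssim q^{2(1-H)+2\eps}$. As $\sigma=q^{\tau(1-\alpha)}$ and $\tau(1-\alpha)>2(1-H)$, Lemma \ref{lem:tube} applies. Define $\nu'$ by redistributing the mass of each interval according to its $\nu_{p/q}$. Let $U'$ be the union of the open intervals of radius $4q^{-\tau}$ around the chosen fractions. For large $Q$, only the bound on $[\nu']$ needs proof. From now on the scales \eqref{eq:scales} are formed with $Q$ in place of $q$, which changes them by bounded factors.

Fix a ball $B(z,r)$ with $r\le1$. Put $\delta:=\max\{r^{1/H},Q^{-2}\}$, and let $\rho:=\max\{r,Q^{-2}\}$ in the graph case and $\rho:=1$ in the image case. Consider the Farey intervals whose new measure charges $\Psi^{-1}B(z,r)$. By Lemma \ref{lem:uniform}(i), $\phi$ maps their points in $E_1$ into one ball of radius $O(\delta^{H-\eps})$. These points also lie in one interval of length $O(\rho)$. By Lemma \ref{lem:uniform}(ii), they are covered by $\lessapprox(\rho/\delta)^{1-H\kappa}$ intervals of length $\delta$. The Farey intervals meeting one of these have mass $O(\delta)$. Together with Lemma \ref{lem:tube}, we get
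\[
\nu'(\Psi^{-1}B(z,r))\lessapprox\xi(r):=W(r)\min\{1,r/\lambda\}\min\{1,r/r_1\}^{s(H)-1},\quad\mbox{where }W(r):=\delta^{H\kappa}\rho^{1-H\kappa}.
\]

We claim that $\xi(r)\le r^{s(\alpha)}$. As a function of $\log r$, the function $\log\xi(r)$ is convex on each of the ranges $r\le r_1$, $r_1\le r\le\lambda$ and $\lambda\le r\le1$. Moreover, $\xi(1)=1$, and $\xi(r)=o(r^{s(\alpha)})$ as $r\to0$ because $s(H)>s(\alpha)$. So it suffices to check $r=r_1$ and $r=\lambda$. By \eqref{eq:order}, $W(r_1)=Q^{-2}=h^{\D(\alpha)}$, and thus
\[
\xi(r_1)=h^{\D(\alpha)-\alpha}r_1=r_1^{1+(\D(\alpha)-\alpha)/\varrho(\alpha)}\le r_1^{s(\alpha)}.
\]
Likewise, $\xi(\lambda)=Q^{-2}=\lambda^{\D(\alpha)/\alpha}\le\lambda^{s(\alpha)}$, except in the graph case with $\D(\alpha)>\alpha$. In that case
\[
\xi(\lambda)=Q^{-2H}\lambda^{1-H}=\lambda^{1+(\D(\alpha)-\alpha)H/\alpha}\le\lambda^{s(\alpha)},
\]
since $H/\alpha\ge1\ge1/\varrho(\alpha)$. The claim is proved.

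If $\eps$ was chosen small enough, there is therefore an $r_0>0$, independent of $Q$, such that $\nu'(\Psi^{-1}B(z,r))\le(M/2)r^{s_0}$ for $r\le r_0$. On the other hand, mass was moved only by $O(Q^{-2})$, and $\Psi$ is uniformly continuous on $[0,1]$. So for $r\ge r_0$ we have $\nu'(\Psi^{-1}B(z,r))\le[\nu](r+o(1))^{s_0}$ as $Q\to\infty$. Taking $Q$ large and normalising $\nu'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:upper}, only the lower bounds remain, and there is nothing to prove for $\alpha=a-k$. Lemma \ref{lem:uniform}(ii) with $\delta=r^{1/H}$, and with $\rho=r$ or $\rho=1$ in the two cases, gives
\begin{equation}\label{eq:start}
\Leb(E\cap\Psi^{-1}B(z,r))\lesssim r^{s(H)-\eps/H}.
\end{equation}
Since $\tau(x)=2$ for almost every $x$, the set $E_H$ has full Lebesgue measure. Hence $\dim_H\Psi(E_H)\ge s(H)$ by the mass distribution principle.

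Let $\alpha_0\in(a-k,H)$. By \eqref{eq:start} and $s_0<s(H)$, there is an absolutely continuous probability measure $\nu_0$ on $U_0:=(0,1)$ with $[\nu_0]<M$ for some finite $M$. Apply Lemma \ref{lem:step} repeatedly, with $\tau'\nearrow\tau_0$ and $Q_0\to\infty$, to get pairs $(U_n,\nu_n)$. A weak accumulation point $\nu_\infty$ is carried by $\bigcap_n\overline{U_n}=\bigcap_nU_n$ and satisfies $[\nu_\infty]\le M$. Every irrational point of this intersection has $\tau(x)\ge\tau_0$, that is, $\hol_\phi(x)\le\alpha_0$. Now consider the set of all points that are rational or have exponent less than $\alpha_0$. By Lemma \ref{lem:upper} and the strict monotonicity of $s$, its image under $\Psi$ has $s_0$-dimensional Hausdorff measure zero, so it is $\nu_\infty$-null. Thus $\nu_\infty(E_{\alpha_0})=1$, and the mass distribution principle gives $\mathcal H^{s_0}(\Psi(E_{\alpha_0}))>0$.
\end{proof}

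\section{Occupation measure of the random blow-up}\label{sec:random}

This section proves a version of Lemma \ref{lem:uniform} for random $y$. Let $G_0\subseteq G$ be the group generated by all $\gu_x$, $\ga_h$ and $\gv_\eta$. Their generators $\partial_z$, $z\partial_z+k/2$ and $-z^2\partial_z-kz$ span a copy of $\mathfrak{sl}_2(\R)$. The group $G_0$ contains
\[
\iota:=\gu_{-1}\gv_1\gu_{-1}=(-1/z,z^{-k})\quad\mbox{and the constant}\quad\iota^2=e^{-i\pi k}.
\]
We call a probability measure $m$ on $\Y$ \emph{homogeneous} if it is invariant and ergodic under $G_0$. Fix such an $m$. By Mautner's lemma, it is ergodic under each single $\ga_h$ with $h\ne1$. It projects to the Haar measure of $\Gamma\backslash\PSL(\R)$, so $N\in L^1(m)$ as $k<2$. Writing $\|\cdot\|_1$ for the norm of $L^1(m)$, we get from \eqref{eq:height} that
\begin{equation}\label{eq:moments}
\|f_y^{(n)}(x+iu)\|_1\lesssim u^{-k/2-n}\qquad(0\le n\le3).
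\end{equation}
The condition $\int_1^\infty N(y\ga_u)u^{H-2}\,du<\infty$ holds almost surely and is invariant under $\gu_x$ and $\ga_h$. Under this condition we can define
\[
X_y(t):=\lim_{T\to\infty}\Pi X^T_y(t)=\Pi\int_0^\infty\big(f_y(t+iu)-f_y(iu)\big)u^{a-1}\,du,\quad\mbox{and then}\quad(X_y)_{x,h}=X_{y\gu_x\ga_h}.
\]
Let $L_y(T,r):=\Leb\{t\in[-T,T]:|X_y(t)|\le r\}$.

\begin{lemma}\label{lem:smallball}
For every $\eps>0$, we have $m\{y:L_y(1,r)>r^{\kappa-\eps}\}\to0$ as $r\to0$.
\end{lemma}

For a Borel set $S\subseteq\Y\times\R$ of finite measure, let $M_S$ be the image of $(m\times\Leb)_{|S}$ under $(y,t)\mapsto(y,X_y(t))$. For $J\subseteq\R$ we write $M_J:=M_{\Y\times J}$. Its fibre over $y$ is the occupation measure $\mu_{y,J}:=(X_y)_*\Leb_{|J}$. Let $I:=[0,3]$. We will show that either disjoint intervals have singular occupation measures, or $M_I$ is almost invariant under small translations. Lemmas \ref{lem:singular} and \ref{lem:flat} treat these two cases. Both use that every finite measure $\mu$ on $\R^d$ satisfies
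\begin{equation}\label{eq:cover}
\int_{B(z',4r)}\frac{d\mu(z)}{\mu(B(z,r))}\lesssim1,
\end{equation}
as one sees by cutting the ball into $O(1)$ sets of diameter at most $r$.

\begin{lemma}\label{lem:singular}
Suppose that $M_J\perp M_{J'}$ for all disjoint compact intervals $J,J'\subseteq I$. Then $m\{L_y(1,r)>r^{1/H-\eps}\}\to0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $J:=[1,3/2]$ and $Q_r(y):=L_y(1,r)/L_y(1/2,r)\ge1$. For $x\in J$,
\[
Q_r(y\gu_x)\le\frac{\mu_{y,I}(B(X_y(x),r))}{\mu_{y,J}(B(X_y(x),r))}.
\]
By assumption, $\mu_{y,I\setminus J}\perp\mu_{y,J}$ almost surely. So the right hand side tends to $1$ for almost all $(y,x)$, by the Besicovitch differentiation theorem. Its integral over $x\in J$ is bounded, by Fubini's theorem and \eqref{eq:cover}. As $m$ is invariant, $Q_r\to1$ almost surely and $\|Q_r\|_1\lesssim1$. Hence $\|\log Q_r\|_1$ is bounded and tends to $0$ as $r\to0$. Choose $n$ with $2^{-n}\le r^{1/H}<2^{1-n}$. Since $L_y(hT,r)=hL_{y\ga_h}(T,h^{-H}r)$, telescoping gives
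\[
L_y(1,r)\le2^{1-n}\prod_{j=0}^{n-1}Q_{2^{jH}r}(y\ga_{2^{-j}}).
\]
The logarithm of the product has norm $o(n)$, and Markov's inequality applies.
\end{proof}

A \emph{test function} is a Borel function $\psi:\Y\times\R^d\to[-1,1]$ that is $1$-Lipschitz in the second variable. For a finite measure $M$ on $\Y\times\R^d$ of mass $\|M\|$, and for $v\in\R^d$, let
\[
\Delta(M,v):=\limsup_{\delta\to0}\ \sup_\psi\int\big(\psi(y,z/\delta+v)-\psi(y,z/\delta)\big)\,dM(y,z).
\]
This quantity is subadditive in $M$ and in $v$, and $0\le\Delta(M,v)\le|v|\,\|M\|$. Rescaling $\psi$, or replacing it by $-\psi(y,\cdot-v)$, shows that $\Delta(M,cv)\le\max\{1,|c|\}\Delta(M,v)$ for $c\in\R$. So $\Delta(M,\cdot)$ is continuous and
\[
V:=\{v\in\R^d:\Delta(M_I,v)=0\}
\]
is a linear subspace.

\begin{lemma}\label{lem:flat}
If $V=\R^d$, then $m\{L_y(1,r)>r^{d-\eps}\}\to0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
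Let $\Lambda(z):=\prod_{i=1}^d\max\{0,1-|z_i|\}$ and $u_\delta(y,z):=\int\Lambda((z'-z)/\delta)\,d\mu_{y,I}(z')$. Then $u_\delta(y,z)\ge2^{-d}\mu_{y,I}(B(z,\delta/2))$. Given $v$, let $e(y,z)$ be the sign of $u_\delta(y,z-\delta v)-u_\delta(y,z)$. By \eqref{eq:cover}, a fixed multiple of
\[
\psi(y,z'):=\int\frac{e(y,z)}{u_\delta(y,z)}\,\Lambda(z'-z/\delta)\,d\mu_{y,I}(z)
\]
is a test function. Inserting it into $\Delta(M_I,v)=0$ shows that $u_\delta(y,z-\delta v)/u_\delta(y,z)\to1$ in $L^1(M_I)$. Now $\Lambda(z/2)$ is a linear combination of the functions $\Lambda(z+v)$, $v\in\{-1,0,1\}^d$, with coefficients of sum $2^d$. Hence $u_{2\delta}/u_\delta\to2^d$ in $L^1(M_I)$. This ratio is at least $1$, so its logarithm converges in $L^1(M_I)$ too. By telescoping, $-\frac1n\log_2u_{2^{-n}}\to d$ in measure. The lemma follows since $L_{y\gu_x}(1,\delta/2)\le2^du_\delta(y,X_y(x))$ for $x\in[1,2]$.
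\end{proof}

A \emph{coincidence measure} is a non-zero measure $\Theta$ on
\[
\{(y,t,t')\in\Y\times I\times I:t\ne t',\ X_y(t)=X_y(t')\}
\]
whose $(y,t)$- and $(y,t')$-marginals are at most $m\times\Leb$. To separate coinciding values, we deform the process by
\[
Z_y(\eta,t):=X_{y\gv_\eta}(t_\eta),\quad\mbox{where}\quad t_\eta:=\frac t{1-\eta t},\quad t\in I,\quad0\le\eta\le1/6 .
\]

\begin{lemma}[Key lemma]\label{lem:key}
Let $\Theta$ be a coincidence measure, $\theta,\eps>0$, $v_0\in\R^d\setminus\{0\}$, and let $B\subseteq\Y$ have positive measure. Suppose that
\[
\Theta\left\{(y,t,t'):y\ga_{1/\eta}\in B\ \mbox{ and }\ \big|\eta^{-\theta}\big(Z_y(\eta,t')-Z_y(\eta,t)\big)-v_0\big|>\eps|v_0|\right\}\to0
\]
as $\eta\searrow0$. Then $v:=v_0/|v_0|$ satisfies $\Delta(M_I,v)\le3\eps$.
\end{lemma}

\begin{proof}
Let $M$ be the image of $\Theta$ under $(y,t,t')\mapsto(y,X_y(t))=(y,X_y(t'))$. Let $\Theta_\eta$ be its image under
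\[
(y,t,t')\mapsto\big(y\gv_\eta,\ Z_y(\eta,t),\ Z_y(\eta,t')\big).
\]
The maps $(y,t)\mapsto(y\gv_\eta,t_\eta)$ act continuously, in total variation, on each finite measure $\ll m\times\Leb_{|I}$. Hence both marginals of $\Theta_\eta$ on $\Y\times\R^d$ converge to $M$ in total variation as $\eta\to0$.

Let $\chi\ge0$ be continuous with compact support on $\Y\times\R^d$, and fix $n\in\N$. Given $\delta$, define $\eta$ by $|v_0|\eta^\theta=\delta/n$, and let $B_n:=\{y:y\ga_{1/\eta}\in B\gv_1\}$. Note that $y\gv_\eta\in B_n$ if and only if $y\ga_{1/\eta}\in B$. So, outside a set of $\Theta_\eta$-measure $o(1)$, the triples $(y,z,z')$ with $y\in B_n$ satisfy $|z'-z-\delta v/n|\le\eps\delta/n$. For every test function $\psi$ and every Borel set $B'\subseteq B_n$, we obtain
\begin{align*}
&\int_{\{y\in B'\}}\big(\psi(y,z/\delta+v/n)-\psi(y,z/\delta)\big)\chi(y,z)\,dM\\
&\qquad=\int_{\{y\in B'\}}\big(\psi(y,z/\delta+v/n)\chi(y,z)-\psi(y,z'/\delta)\chi(y,z')\big)\,d\Theta_\eta+o(1)\ \le\ \frac\eps n\int_{\{y\in B'\}}\chi\,dM+o(1)
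\end{align*}
as $\delta\to0$, uniformly in $\psi$ and $B'$. Summing over $n$ translates of $\psi$ gives the same inequality with $v$ and $\eps$ in place of $v/n$ and $\eps/n$. The measure $m(B_1\cup\dots\cup B_{n_0})$ does not depend on $\delta$, and it tends to $1$ as $n_0\to\infty$ because $\ga_{2^{1/\theta}}$ is ergodic. Also, the projection of $M$ to $\Y$ is at most $3m$. Splitting the union into disjoint sets $B'$ and letting $n_0\to\infty$, we conclude that
\[
\Delta(\chi M,v)\le\eps\|\chi M\|.
\]
By approximation, this holds for all non-negative $\chi\in L^1(M)$.

Call $S\subseteq\Y\times\R$ \emph{flat} if $\Delta(M_{S'},v)\le\eps\|M_{S'}\|$ for all Borel sets $S'\subseteq S$ of finite measure. We have just shown that the set where the $(y,t)$-marginal of $\Theta$ has positive density is flat. Countable unions of flat sets are flat. So there is a largest flat set $S^*$ up to null sets, and it is not null. The map $(y,t)\mapsto(y\gu_x\ga_h,(t-x)/h)$ preserves flatness, since it changes $X_y(t)$ into $h^{-H}(X_y(t)-X_y(x))$ and multiplies $m\times\Leb$ by a constant. Hence it preserves $S^*$. In the coordinates $(\tilde y,t):=(y\gu_t,t)$, this map is $(\tilde y,t)\mapsto(\tilde y\ga_h,(t-x)/h)$. Invariance under all $x$ shows that $S^*$ depends only on $\tilde y$, and ergodicity of $\ga_h$ then shows that its complement is null. In particular, $\Y\times I$ is flat.
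\end{proof}

Two more lemmas are needed to verify the assumption of the key lemma.

\begin{lemma}\label{lem:nondeg}
Let $k/2<\beta<1+k/2$, $c\in\C\setminus\{0\}$ and $t\in\R\setminus\{0\}$. Then $\Re\big(c\int_0^\infty(f_y(t+iu)-f_y(iu))u^{\beta-1}\,du\big)$ is not almost surely zero.
\end{lemma}

\begin{proof}
Otherwise, by the invariance of $m$, it is almost surely zero for every real $t$. Let $\chi\in L^\infty(m)$ be real and $g(z):=c\int\chi(y)f_y(z)\,dm(y)$. By \eqref{eq:moments}, the function $Y(z):=\int_0^\infty(g(z+iu)-g(iu))u^{\beta-1}\,du$ is holomorphic on $\HH$, continuous up to $\R$, and $O(|z|^{\beta-k/2})$. Its real part vanishes on $\R$. By Schwarz reflection and Liouville's theorem, $Y=0$. But $\int_0^\infty Y''(z+iu)u^{1-\beta}\,du$ is a positive multiple of $\int_0^\infty g''(z+iu)u\,du=-g(z)$. So $g=0$ for all $\chi$, which contradicts $f\ne0$.
\end{proof}

\begin{lemma}\label{lem:drift}
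Suppose $a\ne1$. There is an integrable $\Sigma:\Y\to\R^d$, whose essential range spans $\R^d$, such that
\[
\big\|Z_y(\eta,t)-X_y(t)-t\,\eta^{1-H}\Sigma(y\ga_{1/\eta})\big\|_1\lesssim\eta\qquad\mbox{for all }t\in I\mbox{ and }0<\eta\le1/6.
\]
\end{lemma}

\begin{proof}
Let $g(t,u):=f_{y\gv_\eta}(t_\eta+iu)-f_y(t+iu)$, so that $Z_y(\eta,t)-X_y(t)=\Pi\int_0^\infty(g(t,u)-g(0,u))u^{a-1}\,du$. Differentiating in $\eta$, we find
\[
g(t,u)=\int_0^\eta K_{y\gv_\xi}(t_\xi,u)\,d\xi,\quad\mbox{where}\quad K_y(x,u):=(u^2-2ixu)f_y'(x+iu)-k(x+iu)f_y(x+iu).
\]
We apply \eqref{eq:moments} and $\partial_t^2t_\xi=O(\eta)$. For $u\le1$, the formula gives
\[
\|g(t,u)\|_1+\|\partial_tg(0,u)\|_1\lesssim\eta u^{-k/2}\quad\mbox{and}\quad\|g(0,u)\|_1\lesssim\eta u^{1-k/2}.
\]
For $u\ge1$, we have $\|\partial_t^2g(t,u)\|_1\lesssim\eta u^{-1-k/2}$. This follows from the formula if $u\le1/\eta$, and from the definition of $g$ if $u\ge1/\eta$. As $0<H<1$, integration against $u^{a-1}$ shows that $Z_y(\eta,t)-X_y(t)-t\,\Pi\Sigma_\eta(y)$ has norm $O(\eta)$, where
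\[
\Sigma_\eta(y):=\int_0^\infty(f_{y\gv_\eta}-f_y)'(iu)\,u^{a-1}\,du=i(a-1)\int_0^\infty(f_{y\gv_\eta}-f_y)(iu)\,u^{a-2}\,du .
\]
Here we integrated by parts, and the boundary terms vanish in $L^1(m)$. Rescaling $u$ gives $\Sigma_\eta(y)=\eta^{1-H}\Sigma_1(y\ga_{1/\eta})$. Finally, substituting $1/u$ for $u$ and using $\gv_1\iota=\iota\gu_{-1}$, we get
\[
\Sigma_1(y)=i^{1+k}(a-1)\int_0^\infty\big(f_{y\iota}(-1+iu)-f_{y\iota}(iu)\big)u^{k-a}\,du .
\]
By Lemma \ref{lem:nondeg} with $\beta=1+k-a$, no non-zero real linear functional annihilates $\Sigma_1$ almost surely. So $\Sigma:=\Pi\Sigma_1$ is as required.
\end{proof}

\begin{proof}[Conclusion of proof of Lemma \ref{lem:smallball}]
By Lemma \ref{lem:singular}, we may assume that $M_J\wedge M_{J'}\ne0$ for some disjoint compact intervals $J,J'\subseteq I$. Disintegrate $m\times\Leb_{|J}$ and $m\times\Leb_{|J'}$ over the map $(y,t)\mapsto(y,X_y(t))$, and integrate the product of the two conditional measures against $M_J\wedge M_{J'}$. This gives a coincidence measure $\Theta$. Every non-zero restriction of $\Theta$ is again a coincidence measure. By Lemma \ref{lem:flat}, it suffices to show $V=\R^d$.

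Suppose $a\ne1$. By Lemma \ref{lem:drift},
\[
\eta^{H-1}\big(Z_y(\eta,t')-Z_y(\eta,t)\big)-(t'-t)\Sigma(y\ga_{1/\eta})\to0\quad\mbox{in }L^1(\Theta).
\]
Let $v_1\ne0$ be in the essential range of $\Sigma$, and let $t_0\ne0$ be in the $\Theta$-essential range of $t'-t$. Given $\eps$, restrict $\Theta$ to the set where $t'-t$ is close to $t_0$, and let $B$ be the set where $\Sigma$ is close to $v_1$. Then Lemma \ref{lem:key} applies with $\theta=1-H$ and $v_0=t_0v_1$. As $\eps$ is arbitrary, $v_1\in V$. Hence $V=\R^d$.

Suppose $a=1$, which is the case of Riemann's function. We first note that $X_y$ is almost surely constant on no interval. Otherwise, by invariance under $\gu_x$, it vanishes near $0$ with positive probability. By ergodicity of $\ga_h$, this probability is one. Since $m\{X_y=0\mbox{ on }[-h,h]\}$ does not depend on $h$, we get $X_y=0$ almost surely, contradicting Lemma \ref{lem:nondeg}.

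By Cauchy's theorem and \eqref{eq:moments}, almost surely $X_y(t)=\Pi\big(i\int_0^tf_y(z)\,dz\big)$, integrated along a path in $\HH$. A change of variables gives the Stieltjes integrals
\[
Z_y(\eta,t')-Z_y(\eta,t)=\int_t^{t'}(1-\eta x)^{k-2}\,dX_y(x)=\sum_{n=0}^\infty\binom{k-2}n(-\eta)^n\int_t^{t'}x^n\,dX_y(x).
\]
No binomial coefficient vanishes. As $X_y$ is not constant between $t$ and $t'$, the Weierstrass approximation theorem shows that not all moments vanish. So $\Theta$-almost surely this power series has a first non-zero coefficient, of some order $n\ge1$. Given $\eps$, restrict $\Theta$ so that $n$ is constant and this coefficient is within $\eps|v_0|/2$ of a fixed $v_0\ne0$. Lemma \ref{lem:key} with $\theta=n$ and $B=\Y$ gives a unit vector $v$ with $\Delta(M_I,v)\le3\eps$. Letting $\eps\to0$, compactness shows $V\ne\{0\}$. This finishes the case $d=1$. If $d=2$, then $X_{y\iota^2}=e^{-i\pi k}X_y$, so $V$ is invariant under the rotation by $\pi k$. As $0<k<a=1$, it follows that $V=\R^2$.
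\end{proof}

\section{Proof of Lemma \ref{lem:uniform}}\label{sec:uniform}

Let $\mathcal C$ be the space of continuous functions $\R\to\R^d$ vanishing at $0$, with locally uniform convergence. Fix $\eta>0$, small in terms of $\eps$ and $H$. For $l\in\N$, let $\mathcal U_l$ be the set of those $X\in\mathcal C$ for which
\[
\max_{|t|\le2^{-l}}|X(t)|<2^{-l(H-\eta)}\quad\mbox{and}\quad\Leb\big\{|t|\le1:|X(t)|\le4\cdot2^{-l(H-\eta)}\big\}<2^{-l(H\kappa-3\eta)}.
\]
This set is open, since the measure on the right is upper semicontinuous in $X$. For every homogeneous $m$, invariance under $\ga_h$ and Lemma \ref{lem:smallball} give
\begin{equation}\label{eq:Ul}
\lim_{l\to\infty}m\{y:X_y\in\mathcal U_l\}=1 .
\end{equation}
For $K\in\N$, let $\mathcal V_K:=\bigcup_{1/\eta\le l\le K}\mathcal U_l$ and
\[
\mathcal A_K:=\left\{X\in\mathcal C:\#\{0\le j<n:X_{0,2^{-j}}\notin\mathcal V_K\}\le\eta n+K\mbox{ for all }n\in\N\right\}.
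\]
These Borel sets increase with $K$. We first show that they contain most blow-ups, uniformly over $\K$.

\begin{lemma}\label{lem:good}
There is a $K$ such that, for every $y\in\K$, the set $E:=\{x\in[0,1]:(\Pi X^1_y)_{x,1}\in\mathcal A_K\}$ has measure at least $1-\eps$.
\end{lemma}

\begin{proof}
Call $y\in\Y$ \emph{generic} if the sequence $(y\ga_{2^{-j}})_{j\ge0}$ equidistributes to a homogeneous measure $m$, and the averages of $N$ along it are bounded. By the ergodic decomposition under $G_0$ and Birkhoff's theorem, Haar-almost every $y$ is generic. Let $G_1:=\{\zeta\ga_h\gv_\xi\}$ be the stabiliser of $0$ in $G$. For $\gb=\zeta\ga_h\gv_\xi$, we have
\begin{equation}\label{eq:stable}
y\gb\ga_{2^{-j}}=y\ga_{2^{-j}}\cdot\zeta\ga_h\gv_{2^{-j}\xi}.
\end{equation}
So if $y$ is generic for $m$, then $y\gb$ is generic for the translate $m\zeta$, which is again homogeneous. The products $\gu_x\gb$ form an open subset of $G$ of full measure. Hence $\gu_x$ is generic for almost every $x\in\R$.

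Let $y$ be generic, $\mathcal B\subseteq G_1$ compact and $C_1>0$. We claim that all functions $\Pi X^1_{y\gb}(t)+ct$ with $\gb\in\mathcal B$ and $|c|\le C_1$ belong to a single $\mathcal A_K$. If not, then for each $K$ there are such a function $Y_K$, belonging to some $\gb_K$, and a number $n_K>K$, such that the empirical distribution $P_K$ of the $(Y_K)_{0,2^{-j}}$, $j<n_K$, satisfies $P_K(\mathcal V_K)\le1-\eta$. Pass to a subsequence along which $\gb_K$ converges. By \eqref{eq:stable}, the empirical distributions of the points $y_j:=y\gb_K\ga_{2^{-j}}$, $j<n_K$, converge to a homogeneous measure $m'$. Fix $T\ge1$. For $2^j\ge T$, the difference $(Y_K)_{0,2^{-j}}-\Pi X^T_{y_j}$ is linear, and by \eqref{eq:height} its slope is at most a constant times
\[
2^{-j(1-H)}+\int_T^{2^j}N(y_j\ga_u)u^{H-2}\,du .
\]
Since the averages of $N$ are bounded, the average of these slopes is $O(T^{H-1})+o(1)$. The map $y'\mapsto\Pi X^T_{y'}$ is continuous, and it converges $m'$-almost surely to $X_{y'}$ as $T\to\infty$. Hence $P_K$ converges weakly to the law $P$ of $X_{y'}$ under $m'$. As the sets $\mathcal V_K$ are open and increasing, $P(\mathcal V_K)\le1-\eta$ for every $K$. This contradicts \eqref{eq:Ul}, and the claim is proved.

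Now represent the points $y\in\K$ by elements $(g,j)$ of a compact subset of $G$. Discard the $x\in[0,1]$ within distance $\eps/4$ of the pole of $g$. For the other $x$, we have $|g(x)|\lesssim1$, $g'(x)\asymp1$ and $y\gu_x=\gu_{g(x)}\gb$ with $\gb$ in a fixed compact set $\mathcal B\subseteq G_1$. By \eqref{eq:cov} and continuity, $(\Pi X^1_y)_{x,1}(t)=\Pi X^1_{y\gu_x}(t)+ct$ with $|c|$ at most some constant $C_1$. Consider the set of $x'$ in a bounded interval for which the conclusion of the claim fails for $\gu_{x'}$ and a given $K$. It is Lebesgue measurable, being a projection of a Borel set, and it decreases to a null set as $K\to\infty$. For large $K$, independent of $y$, the remaining $x$ for which $g(x)$ lies in this set have measure at most $\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Let $K$ and $E$ be as in Lemma \ref{lem:good}. Constants may depend on $K$ and $\eta$.

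We start with (i). Let $x\in E$ and $|x'-x|\le2^{-n}$. Since $Y$ is uniformly bounded on $[0,1]$, we may assume that $n$ is large. Then there are $j\in[(1-\eta)n-2K-2,\,n-K]$ and $l\le K$ with $Y_{x,2^{-j}}\in\mathcal U_l$. As $n\ge j+l$, we get $|Y(x')-Y(x)|\le2^{-jH}\lesssim2^{-n(H-\eta)}$.

For (ii), we may assume that $\rho=2^{-n_0}$ and $\delta=2^{-n}$, and that $I$ is dyadic. Let $S$ be the set to be covered. To each $x\in S$ we assign a path from $n_0$ to $n$ in the integers. From position $j$ the path jumps to $j+l$, where $l\in[1/\eta,K]$ is minimal with $Y_{x,2^{-j}}\in\mathcal U_l$, provided that such an $l$ exists and $n_0+K/(1-H)\le j\le n-K$. Otherwise it steps to $j+1$. By the definition of $\mathcal A_K$, there are at most $\eta n+O(1)$ unit steps. There are also at most $\eta n$ jumps. So the number of possible paths is at most
\[
\sum_{i\le2\eta n+O(1)}\binom ni\lesssim\eta^{-2\eta n}(1+\eta)^n .
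\]

Fix a path, and let $S'\subseteq S$ be the set of points assigned to it. Consider a jump from $j$ to $j+l$, a dyadic interval $I'$ of length $2^{-j}$ and a point $x\in S'\cap I'$. Let $x''$ lie in a dyadic subinterval of $I'$ of length $2^{-j-l}$ which contains some $x'\in S'$. Then
\[
|Y(x'')-Y(x)|\le|Y(x'')-Y(x')|+2\delta^H+|c|\,2^{-j}\le4\cdot2^{-jH}2^{-l(H-\eta)}.
\]
Here we used $Y_{x',2^{-j}}\in\mathcal U_l$, $j+l\le n$ and $|c|\,2^{-j(1-H)}\le2^{-K}$. Since also $Y_{x,2^{-j}}\in\mathcal U_l$, there are at most $2^{l(1-H\kappa+3\eta)}$ such subintervals. A unit step at most doubles the number of dyadic intervals meeting $S'$. As $H\kappa\le1$, it follows that $S'$ meets $\lesssim2^{4\eta n}(\rho/\delta)^{1-H\kappa}$ dyadic intervals of length $\delta$. Summing over the paths proves (ii), provided that $\eta$ was chosen with $2^{4\eta}\eta^{-2\eta}(1+\eta)\le2^\eps$.
\end{proof}

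\end{document}
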